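# Divergence of projective structures without compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich's theorem, reproved geometrically by Tanigawa, says that diverging projective structures have diverging monodromies when their complex structures stay in a compact set. We remove the compactness assumption and find the exact rate of divergence. The size of the monodromy, measured by translation lengths, is twice the $L^1$-norm of the Schwarzian derivative, up to an error bounded by an absolute constant times the genus. For an arbitrary sequence of complex structures, we deduce a necessary and sufficient condition for a lower bound on the Schwarzian norms to force divergence.

## 1. Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, let $T_g$ be its Teichmüller space, and let $P_g$ be its space of $\mathbf{CP}^1$-structures. A point of $P_g$ has two sets of coordinates. The analytic ones $(X,q)$ are the underlying complex structure and the Schwarzian derivative, a holomorphic quadratic differential with norm $\|q\|=\int_X|q|$. Thurston's coordinates $(Y,\mu)\in T_g\times\mathcal{ML}$ are a hyperbolic surface and a measured lamination grafted to it.

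Suppose that $X_n$ stays in a compact subset of $T_g$ and $\|q_n\|\to\infty$. Then the monodromies diverge, by Kapovich [Ka] (see also [GKM]). Tanigawa [T2] derived this from the length $l_Y(\mu)$.

On a fixed $X$, Dumas later showed that the scale of the monodromy is comparable to $\|q\|^{1/2}$ [D3]. His comparison of the two sets of coordinates [D1] gives
$$l_Y(\mu)=2\|q\|+O_X\bigl(1+\|q\|^{1/2}\bigr).$$
The constants in both results depend on $X$. There are also estimates independent of $X$, but they involve the hyperbolic sup norm of $q$:
$$l_Y(\mu)\le8\pi(g-1)\|q\|_\infty\quad\text{[An], [BBB]},\qquad \|q\|_2\le(1+\|q\|_\infty)\,l_Y(\mu)^{1/2}\quad\text{[BB]}.$$
Individual translation lengths are more delicate. Their projective limit is determined by the limiting direction of $q$ exactly when that direction has only simple zeros ([D3], [CT]).

We measure a representation $\rho$ by $\Lambda_X(\rho)$, the supremum over weighted multicurves of squared translation length divided by extremal length on $X$. We shall prove that
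$$\Lambda_X(mon(X,q))=2\|q\|+O(g),\qquad 
\inf_{\|q\|\ge r}\Lambda_{X_0}(mon(X,q))=2r\,e^{-2d_T(X_0,X)}+O(g)$$
for all $X,X_0\in T_g$, with absolute implied constants (Theorem 4.1). The order of the error is optimal, although we do not find the best numerical constant. It follows that, for any sequence $X_n$, the bounds $\|q_n\|\ge r_n$ force the monodromies to diverge if and only if $r_ne^{-2d_T(X_0,X_n)}\to\infty$ (Corollary 4.2).

As in [T2], the link between $q$ and the monodromy is $l_Y(\mu)$. The main step is the estimate $l_Y(\mu)=2\|q\|+O(g)$. To prove it, we write Dumas's decomposition of the Schwarzian derivative in the flat coordinates of $q$ and integrate. One term would contribute a logarithm if estimated in absolute value. That term is holomorphic, and an integration by parts against the squared distance to the zeros of $q$ removes the logarithm.

Throughout, $a=4\pi(g-1)$ is the hyperbolic area of $\Sigma_g$. The letter $C$ denotes absolute constants, independent even of $g$. Conformal metrics are identified with their area forms.

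## 2. Grafting and lengths for representations

We begin with notation. A projective structure on $X$ has a developing map $f:\tilde X\to\mathbf{CP}^1$, equivariant under its monodromy $\rho=mon(X,q):\pi_1\Sigma_g\to\mathrm{PSL}(2,\mathbf C)$. Let $u$ be a conformal map of $\tilde X$ onto the unit disc $\mathbf D$, and let $S$ denote the Schwarzian derivative. In any local coordinate $z$,
$$q=\bigl(S(f;z)-S(u;z)\bigr)\,dz^2 .$$
A sequence of representations *diverges* if no subsequence can be conjugated to a convergent one. For monodromies, this amounts to leaving every compact subset of the character variety.

Write $gr_\mu(Y)$ for the complex structure underlying the projective structure $(Y,\mu)$.

**Theorem 2.1.**

1. (Thurston, see [KT]) *Grafting is a homeomorphism $T_g\times\mathcal{ML}\to P_g$.*
2. ([SW]) *For each $\mu$, the map $Y\mapsto gr_\mu(Y)$ is a homeomorphism of $T_g$.*
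3. ([DW]) *For each $Y$, the map $\mu\mapsto gr_\mu(Y)$ is a homeomorphism $\mathcal{ML}\to T_g$.*

Bending $\tilde Y$ along $\mu$ gives a $\rho$-equivariant pleated map $F:\tilde Y\to\mathbf H^3$. It is $1$-Lipschitz and isometric on each leaf of $\mu$.

The surface $X=gr_\mu(Y)$ carries the *Thurston metric* $\tau$ (see [KP], [D2]). Call a domain in $\tilde X$ a *round disc* if $f$ maps it injectively onto a round disc of $\mathbf{CP}^1$. Then $\tau(x)$ is the minimum at $x$ of the hyperbolic metrics of the round discs containing $x$.

When $\mu=t\gamma$ is a weighted simple closed curve, $X$ is obtained from $Y$ by inserting along $\gamma$ a flat cylinder $A$ of height $t$ and circumference $l_Y(\gamma)$. In this case $\tau$ is of class $C^{1,1}$, and it has the following description.

- Off $A$, it is locally the hyperbolic metric of a round disc.
- On $A$, it is $|d\xi|^2$, where $0\le\operatorname{Im}\xi\le t$ and $e^\xi$ is a projective coordinate.

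The areas of these two parts are $a$ and $l_Y(\mu)$ respectively.

For $\nu\in\mathcal{ML}$, let $\psi_\nu$ be the holomorphic quadratic differential on $X$ whose horizontal foliation represents $\nu$. It is continuous in $(X,\nu)$ [HM], and its norm is the extremal length $E_X(\nu)$. Kerckhoff's formula [Ke] is
$$K(X_0,X):=e^{2d_T(X_0,X)}=\max_{\nu\ne0}\frac{E_{X_0}(\nu)}{E_X(\nu)}.\tag{2.1}$$

**Lemma 2.2** (cf. [T1]). *If $X=gr_\mu(Y)$, then for every $\nu\in\mathcal{ML}$,*
$$l_Y(\nu)^2\le(l_Y(\mu)+a)\,E_X(\nu),\qquad E_X(\mu)\le l_Y(\mu)\le E_X(\mu)+a .$$

*Proof.* By continuity we may take $\mu=t\gamma$ and $\nu$ a weighted simple closed curve. Collapsing $A$ does not increase lengths, and $\tau$ has area $l_Y(\mu)+a$. This gives the first inequality. Since $A$ has modulus $t/l_Y(\gamma)$, we have $E_X(\mu)\le l_Y(\mu)$. Finally, the first inequality with $\nu=\mu$ gives $E_X(\mu)\ge l_Y(\mu)^2/(l_Y(\mu)+a)\ge l_Y(\mu)-a$. ∎

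**Definition 2.3.** For a representation $\rho$, let $l_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in $\mathbf H^3$. For a weighted multicurve $\nu=\sum t_i\gamma_i$, put $l_\rho(\nu)=\sum t_il_\rho(\gamma_i)$. Define
$$\Lambda_X(\rho)=\sup_\nu\frac{l_\rho(\nu)^2}{E_X(\nu)},$$
the supremum being over nonzero weighted multicurves.

**Lemma 2.4.**

1. *If $\rho_n$ converges, then $\Lambda_X(\rho_n)$ is bounded for each fixed $X$.*
2. *If $\rho$ is the monodromy of $(Y,\mu)$ and $X=gr_\mu(Y)$, then $l_Y(\mu)\le\Lambda_X(\rho)\le l_Y(\mu)+a$.*

*Proof.* (1) The images of a finite generating set move a base point of $\mathbf H^3$ a bounded distance. Minimal word length in a conjugacy class is comparable to hyperbolic length on $X$, so $l_{\rho_n}\le M\,l_X$ for some $M$. Now apply Lemma 2.2 with $\mu=0$.

(2) Since $F$ is $1$-Lipschitz, $l_\rho\le l_Y$. The upper bound then follows from Lemma 2.2.

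For the lower bound, assume $\mu\neq0$. Rational weights on thin train tracks carrying $\mu$ give weighted multicurves $\nu_n\to\mu$ whose geodesic supports lie in arbitrarily small neighbourhoods of the support of $\mu$ (see [PH]). Let $c$ range over the unit speed lifts to $\tilde Y$ of the components of $\nu_n$. Every limit of such lifts, as $n\to\infty$, is a leaf of $\mu$, on which $F$ is isometric.

By compactness of $Y$, the broken geodesic with vertices $F(c(k))$, $k\in\mathbf Z$, therefore has sides $1-o(1)$ and angles $\pi-o(1)$, uniformly in $c$. In $\mathbf H^3$ this implies
$$\operatorname{dist}\bigl(F(c(0)),F(c(k))\bigr)\ge(1-o(1))\,k$$
uniformly in $k\ge1$. Letting $k\to\infty$ gives $l_\rho(\nu_n)\ge(1-o(1))\,l_Y(\nu_n)$. Hence $\Lambda_X(\rho)\ge l_Y(\mu)^2/E_X(\mu)\ge l_Y(\mu)$. ∎

## 3. Schwarzian derivatives and lengths of bending laminations

This section is devoted to the following comparison.

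**Theorem 3.1.** *There is an absolute constant $C_0$ such that the coordinates $(X,q)$ and $(Y,\mu)$ of every point of $P_g$ satisfy*
$$\bigl|\,l_Y(\mu)-2\|q\|\,\bigr|\le C_0\,a,\tag{3.1}$$
$$\|2q+\psi_\mu\|\le C_0\bigl(a+\sqrt{a\|q\|}\bigr).\tag{3.2}$$

Inequality (3.2) is the main theorem of [D1] with the dependence on $X$ removed. Only (3.1) is needed in Section 4.

By continuity we may assume that $\mu=t\gamma$ with $t>0$. Then $q\ne0$. We use two classical facts about a locally univalent meromorphic function $h$ on $|z|<r$ [N].

- (Kraus–Nehari) If $h$ is univalent, then $|S(h;z)|\le6r^2/(r^2-|z|^2)^2$.
- (Nehari) If $|S(h;z)|\le2/r^2$ throughout the disc, then $h$ is univalent.

Give $X$ the flat metric $|2q|$, with natural coordinates $\zeta$ defined by $-2q=d\zeta^2$. Unless stated otherwise, gradients, Laplacians and integrals of functions refer to this metric. Its area is $2\|q\|$.

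Let $Z$ be the zero set of $q$, and let $\delta$ be the distance to $Z$. A zero of order $k$ has cone angle $(k+2)\pi\le3k\pi$, so the cone angles add up to at most $3a$. Every point is joined to $Z$ by a shortest segment. Polar coordinates at the zeros therefore give, for $h\ge0$,
$$\int_Xh(\delta)\le3a\int_0^\infty h(r)\,r\,dr.\tag{3.3}$$

Define $v$ and $s$ on $X\setminus Z$ by
$$\tau=e^{2v}|d\zeta|^2,\qquad s=S(u;\zeta).$$
The function $v$ is locally $C^{1,1}$ and tends to $+\infty$ at $Z$. Since $\tau$ has curvature $0$ on $A$ and $-1$ elsewhere,
$$0\le\Delta v\le e^{2v},\qquad\int_{X\setminus Z}\Delta v=a.\tag{3.4}$$

The function $s$ is single valued and holomorphic. The lifted flat metric on $\tilde X$ is CAT(0), so the open ball of radius $\delta(x)$ about a lift of $x$ is an embedded Euclidean disc. As $u$ is univalent there, we get, as in [D3],
$$|s|\le6/\delta^2.\tag{3.5}$$

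Let $\Phi$ be the quadratic differential equal to $d\xi^2$ on $A$ and to $0$ elsewhere. Then $|\Phi|\le\tau$ and $\|\Phi\|=l_Y(\mu)$. In our coordinates, Dumas's decomposition of the Schwarzian derivative [D1] takes the form
$$\Phi=(1+\varepsilon)\,d\zeta^2,\qquad\varepsilon=-2s+4v_{\zeta\zeta}-4v_\zeta^2\quad\text{almost everywhere.}\tag{3.6}$$

To check this, write $\tau=e^{2w}|dz|^2$ in a projective coordinate $z$. The expression $4(w_{zz}-w_z^2)dz^2$ vanishes off $A$. On $A$ we may take $z=e^\xi$ and $w=-\log|z|$, and the expression equals $d\xi^2$. Thus it equals $\Phi$. The chain rule gives
$$4(v_{\zeta\zeta}-v_\zeta^2)\,d\zeta^2=\Phi+2S(f;\zeta)\,d\zeta^2,$$
and $S(f;\zeta)=s-\frac12$. This proves (3.6).

Our task is to show that $\varepsilon$ is small on average. We first need a local bound on $\tau$, which is a crude form of an inequality of Anderson [An].

**Lemma 3.2.** *If $j:\mathbf D\to\tilde X$ is a conformal embedding with $\int_{j(\mathbf D)}|q|\le2$, then $j^*\tau\le576\,|dz|^2$ at $0$.*

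*Proof.* We have $S(f\circ j;z)\,dz^2=j^*q+S(u\circ j;z)\,dz^2$. The mean value inequality and the Kraus–Nehari bound give $|S(f\circ j;z)|\le8/\pi+32/3<18$ on $|z|\le1/2$. So $f\circ j$ is univalent on $|z|<1/3$.

After composing with a Möbius transformation, we may assume that it is holomorphic there, with value $0$ and derivative $1$ at the origin. By Koebe's theorem its image contains the disc of radius $1/12$ about $0$. The hyperbolic metric of that disc is $576\,|dz|^2$ at its centre. ∎

**Lemma 3.3.**

1. *$v\ge-\frac12\log3$ on $X\setminus Z$.*
2. *$v\le C$ on $\{\delta\ge1/2\}$.*
3. *The $\tau$-area of $\{\delta<2\}$ is at most $Ca$.*

*Proof.* (1) On a round disc, $u$ is univalent and $q=-S(u;z)\,dz^2$ in the coordinate $z=f$. So $|q|$ is at most $3/2$ times the hyperbolic metric of that disc. Hence $|2q|\le3\tau$.

(2) Apply Lemma 3.2 to a flat disc of radius $1/2$.

(3) By [W], there is a smooth conformal metric $m>|2q|$ on $X$ with curvature $-1+|2q|^2/m^2$. (It is the holomorphic energy density of the harmonic diffeomorphism with Hopf differential $2q$.) By Gauss–Bonnet,
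$$\int_X(m-|2q|)\le\int_X\Bigl(m-\frac{|2q|^2}{m}\Bigr)=a .$$
With (3.3), this shows that $\{\delta<2\}$ has $m$-area at most $7a$. It now suffices to prove $\tau\le Cm$.

Fix $x\in\tilde X$. Let $r$ be the $m$-distance from $x$, and let $B=\{r<1\}$. Since the curvature lies in $[-1,0]$, the ball $B$ is a disc, and
$$\int_B|q|\le\tfrac12\operatorname{Area}_m(B)\le\pi(\cosh1-1)<2.$$
Let $j:\mathbf D\to B$ be a conformal isomorphism with $j(0)=x$. The comparison inequality $\Delta_mr\le\coth r$ shows that
$$\log\frac{\tanh(r/2)}{\tanh(1/2)}-\log|j^{-1}|$$
is superharmonic on $B\setminus\{x\}$. This function is bounded near $x$ and tends to $0$ at $\partial B$, so it is nonnegative. Its limit at $x$ gives $j^*m\ge4\tanh^2(1/2)\,|dz|^2$ at $0$. Lemma 3.2 now gives $\tau(x)\le Cm(x)$. ∎

Fix a smooth nondecreasing function $\eta(r)$, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. We also write $\eta$ for $\eta(\delta)$. Inequalities (3.3) and (3.5) bound $\int\eta^2|s|$ only up to a logarithmic factor. The following cancellation is the key to the proof.

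**Lemma 3.4.** *We have $\left|\int_X\eta^2s\right|\le18a$.*

*Proof.* Near any point of $X\setminus Z$, the function $\delta^2$ is the minimum of finitely many functions $|\zeta-\zeta_i|^2$, one for each shortest segment to $Z$. So $\delta^2-|\zeta|^2$ is locally concave, and $\omega=4-\Delta(\delta^2)$ is a nonnegative measure on $X\setminus Z$. For every Lipschitz function $h$ with compact support in $X\setminus Z$,
$$\int h\,d\omega=4\int h+\int\nabla h\cdot\nabla(\delta^2).\tag{3.7}$$

Put $\beta=\eta^2$. By (3.3), $\int\beta'(\delta)/\delta\le3a$. Take $h=\beta(\delta)\delta^{-2}$ in (3.7). Since $|\nabla\delta|=1$ almost everywhere, the terms in $\beta\delta^{-2}$ on the right cancel, and
$$\int\beta\,\delta^{-2}\,d\omega=2\int\beta'(\delta)/\delta\le6a .$$

Next take $h=\beta(\delta)s$. With $G(r)=\int_0^r2t\beta(t)\,dt$, we obtain
$$\int\beta s\,d\omega=4\int\beta s+2\int\delta\,\beta'(\delta)\,s+\int\nabla s\cdot\nabla\bigl(G(\delta)\bigr).$$
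The last integral vanishes, because $s$ is harmonic and $G(\delta)$ is Lipschitz with compact support in $X\setminus Z$. By (3.5),
$$4\Bigl|\int\beta s\Bigr|\le6\int\beta\,\delta^{-2}\,d\omega+12\int\beta'(\delta)/\delta\le72a .\qquad∎$$

**Lemma 3.5.** *We have $\int_X\eta^2|\varepsilon|^2\le Ca$ and $\left|\int_X\eta^2\varepsilon\right|\le Ca$.*

*Proof.* By Lemma 3.3, choose an absolute constant $T$ such that $v<T$ on $\{\delta\ge1/2\}$. The function $(T-v)_+$ is Lipschitz, has compact support in $X\setminus Z$, and is at most $T+\frac12\log3$. So (3.4) gives
$$\int_{\delta\ge1}|\nabla v|^2\le\int_{v<T}|\nabla v|^2=\int(T-v)_+\,\Delta v\le Ca.\tag{3.8}$$

Both $v$ and $\Delta v$ are bounded by an absolute constant on $\{\delta\ge1/2\}$. The interior gradient estimate for Poisson's equation, on flat discs of radius $1/2$, gives $|\nabla v|\le C$ on $\{\delta\ge1\}$. Hence, by (3.8) and (3.4),
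$$\int\eta^2|\nabla v|^4\le Ca,\qquad\int\eta^2(\Delta v)^2\le Ca.\tag{3.9}$$

The Lipschitz function $b=\eta v_\zeta$ is defined up to sign and vanishes near $Z$. The form $b\,d\bar b$ is globally defined, so Stokes' theorem gives $\int|b_\zeta|^2=\int|b_{\bar\zeta}|^2$. Here
$$b_\zeta=\eta v_{\zeta\zeta}+\eta_\zeta v_\zeta,\qquad b_{\bar\zeta}=\tfrac14\eta\,\Delta v+\eta_{\bar\zeta}v_\zeta .$$
By (3.8) and (3.9), it follows that $\int\eta^2|v_{\zeta\zeta}|^2\le Ca$. By (3.3) and (3.5), we also have $\int\eta^2|s|^2\le Ca$. Together with (3.9), these bounds prove the first assertion.

For the second, consider the three terms of $\varepsilon$. The term in $s$ is controlled by Lemma 3.4, and the term in $v_\zeta^2$ by (3.8). Integration by parts gives
$$\int\eta^2v_{\zeta\zeta}=-2\int\eta\,\eta_\zeta v_\zeta .$$
The last integrand is bounded by $C$ and supported in $\{1\le\delta\le2\}$, which has area at most $6a$. ∎

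*Proof of Theorem 3.1.* For every complex number $\varepsilon$,
$$1+\operatorname{Re}\varepsilon\le|1+\varepsilon|\le1+\operatorname{Re}\varepsilon+\tfrac12|\varepsilon|^2 .$$
Multiply by $\eta^2$ and integrate. By Lemma 3.5,
$$\Bigl|\int\eta^2|1+\varepsilon|-\int\eta^2\Bigr|\le Ca .$$
Since $|\Phi|\le\tau$, Lemma 3.3(3) and (3.3) give
$$\int_{\delta<2}\bigl(|1+\varepsilon|+1\bigr)\le Ca.\tag{3.10}$$
So the cutoff can be removed at a cost of $Ca$. As $\int|1+\varepsilon|=l_Y(\mu)$ and $\int1=2\|q\|$, this proves (3.1).

We turn to (3.2). Lemma 3.5, (3.10) and the Cauchy–Schwarz inequality give
$$\|\Phi+2q\|=\int|\varepsilon|\le C\bigl(a+\sqrt{a\|q\|}\bigr).$$

It remains to compare $\Phi$ with $\psi_\mu$ (cf. [D1]). Put $l=l_Y(\mu)$ and $E=E_X(\mu)$. The differential $\psi_\mu$ has a single horizontal cylinder, of height $t$ and circumference $E/t$. So $\int|\operatorname{Re}\sqrt{\psi_\mu}|\ge E/t$ along every curve homotopic to $\gamma$.

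On $A$, write $\psi_\mu=h^2d\xi^2$ with $\operatorname{Re}h\ge0$. Applying the last inequality to the horizontal circles of $A$ gives $\int_A\operatorname{Re}h\,|d\xi|^2\ge E$. Therefore, by Lemma 2.2,
$$\int_A|h-1|^2|d\xi|^2+\int_{X\setminus A}|\psi_\mu|\le E+l-2E\le a .$$
By Cauchy–Schwarz, $\|\psi_\mu-\Phi\|\le a+2\sqrt{al}$. Together with (3.1), this gives (3.2). ∎

## 4. The rate of divergence of monodromies

We can now state the main result.

**Theorem 4.1.** *There is an absolute constant $C$ such that the following hold for all $g\ge2$ and all $X,X_0\in T_g$.*

1. *For every holomorphic quadratic differential $q$ on $X$,*
$$\bigl|\,\Lambda_X(mon(X,q))-2\|q\|\,\bigr|\le C(g-1).$$
2. *For every $r\ge0$,*
$$\Bigl|\,\inf_{\|q\|\ge r}\Lambda_{X_0}(mon(X,q))-2r\,e^{-2d_T(X_0,X)}\Bigr|\le C(g-1),$$
*where $q$ ranges over holomorphic quadratic differentials on $X$.*

**Corollary 4.2.** *Fix $X_0\in T_g$. For any sequences $X_n\in T_g$ and $r_n\ge0$, the following are equivalent.*

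1. *$r_ne^{-2d_T(X_0,X_n)}\to\infty$.*
2. *The monodromies $mon(X_n,q_n)$ diverge for every choice of $q_n$ with $\|q_n\|\ge r_n$.*

When the $X_n$ lie in a compact set, the implication from (1) to (2) is the theorem of [Ka] and [T2].

Part (1) of the theorem and the lower bound in part (2) follow quickly from the previous sections. For the upper bound we must produce a large Schwarzian derivative with small monodromy. To do so, we choose one hyperbolic surface $Y$ which can be grafted to both $X_0$ and $X$. The monodromy of the second grafting is no larger than $Y$, however long its lamination is. We choose the lamination of the first grafting to be extremal in Kerckhoff's formula, so that only an additive error is lost.

*Proof of Theorem 4.1.* Part (1) is the combination of (3.1) and Lemma 2.4(2).

Put $K=K(X_0,X)\ge1$. If $\|q\|\ge r$ and $\rho=mon(X,q)$, then (2.1), Lemma 2.4(2) and (3.1) give
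$$\Lambda_{X_0}(\rho)\ge\frac{\Lambda_X(\rho)}K\ge\frac{2r-C_0a}{K}\ge\frac{2r}K-C_0a .$$

For the opposite bound, put
$$R=\frac{2r+(C_0+1)a}{K}.$$
By (2.1) there is $\lambda\in\mathcal{ML}$ with $E_{X_0}(\lambda)=R$ and $E_X(\lambda)=R/K$. By Theorem 2.1(2) there is $Y$ with $gr_\lambda(Y)=X_0$. Lemma 2.2 gives $R\le l_Y(\lambda)\le R+a$, and then
$$l_Y(\nu)^2\le(R+2a)\,E_{X_0}(\nu)\qquad\text{for all }\nu\in\mathcal{ML}.\tag{4.1}$$

By Theorem 2.1(3) there is $\mu$ with $gr_\mu(Y)=X$. Let $q$ and $\rho$ be the Schwarzian derivative and the monodromy of $(Y,\mu)$. Lemma 2.2, applied to this second grafting, gives
$$R^2\le l_Y(\lambda)^2\le(l_Y(\mu)+a)\,\frac RK .$$
Thus $l_Y(\mu)\ge KR-a=2r+C_0a$, and $\|q\|\ge r$ by (3.1). On the other hand $l_\rho\le l_Y$, so (4.1) gives
$$\Lambda_{X_0}(\rho)\le R+2a\le\frac{2r}K+(C_0+3)a .\qquad∎$$

*Proof of Corollary 4.2.* Assume (1). By Theorem 4.1(2), $\Lambda_{X_0}(mon(X_n,q_n))\to\infty$. So the monodromies diverge, by Lemma 2.4(1).

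Suppose that (1) fails, and pass to a subsequence on which $r_n/K(X_0,X_n)$ is bounded. The construction above gives structures $(X_n,q_n)$ with $\|q_n\|\ge r_n$. Their Thurston coordinates $(Y_n,\mu_n)$ satisfy (4.1) with $R$ bounded. Applying (4.1) to a finite filling system of simple closed curves shows that $Y_n$ stays in a compact subset of $T_g$.

Hence there are points $y_n\in\tilde Y_n$ which a fixed finite generating set of $\pi_1\Sigma_g$ moves a bounded distance. The pleated maps $F_n$ are equivariant and $1$-Lipschitz, so the monodromies of these generators move $F_n(y_n)$ a bounded distance. Conjugate so that $F_n(y_n)$ is a fixed point of $\mathbf H^3$, independent of $n$. Then a subsequence of the monodromies converges, and (2) fails. ∎

**Remark.** The error in Theorem 4.1 cannot be replaced by $o(g)$. Fix a surface $X'$ of genus two, and let $X$ be an unbranched cover of degree $g-1$. Lifting a weighted multicurve multiplies both its hyperbolic length and its extremal length by $g-1$. So for $q=0$,
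$$\Lambda_X(mon(X,0))\ge(g-1)\,\Lambda_{X'}(mon(X',0)),$$
and the last factor is a positive constant.

**Remark.** Theorem 4.1(1) also determines the infimum $\mathcal E_X(\rho)$ of the energies of $\rho$-equivariant Lipschitz maps $\tilde X\to\mathbf H^3$. Integrating along the horizontal circles of $\psi_\nu$ and applying Cauchy–Schwarz gives $l_\rho(\nu)^2\le2\mathcal E_X(\rho)E_X(\nu)$. Thus $\Lambda_X(\rho)\le2\mathcal E_X(\rho)$. The harmonic map $X\to Y$ has energy at most $\frac12l_Y(\mu)+a$ by [T1], and composing its lift with $F$ does not increase energy. Hence
$$\bigl|\,\mathcal E_X(mon(X,q))-\|q\|\,\bigr|\le C(g-1).$$
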